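# Rhombic substitution tilings with 2n-fold symmetry and pure point diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Rissanen constructed primitive rhombic substitution tilings with 2n-fold rotational symmetry for every n. Kari and Lutfalla later obtained such tilings that are discrete planes, a weakening of the cut-and-project property. We show that, for every n, the same ⌊n/2⌋ unmarked rhombi admit such tilings that are regular model sets, and so have pure point diffraction. In addition, one can require either a discrete plane or a Euclidean internal space. For each n≥4 we determine, up to finitely many exceptions, the inflation multipliers for which pure point diffraction is possible.

## 1. Introduction

### Previous results

Kari and Rissanen [9] proved that for every n there is a uniformly recurrent rhombic substitution tiling with 2n-fold rotational symmetry, called Sub Rosa. Pautze [13] studied small multipliers for related substitutions.

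The strongest result for general n that I know is due to Kari and Lutfalla [7, 8]. They asked whether the good properties of the Penrose tilings can be obtained for other orders of symmetry. They showed that Sub Rosa is in general not a discrete plane, and constructed the Planar Rosa substitution tilings, which are. As they point out, this condition is weaker than being cut-and-project. It does not exclude a continuous part in the diffraction.

Multigrids give cut-and-project rhombus tilings with any rotational symmetry [2, 12]. However, canonical cut-and-project tilings admit canonical substitutions only in quadratic cases [4]. General results on self-similar model sets [5, 14] allow rules that depend on labels or on a neighbourhood, and do not give a substitution on the bare rhombi. To my knowledge, rhombic substitution tilings with 2n-fold symmetry and pure point diffraction were not known for general n.

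### Definitions

The cases n=2,3 have periodic solutions, so fix n≥4. Put

$$\zeta=e^{i\pi/n},\qquad \mathcal O=\mathbb Z[\zeta],\qquad d=\varphi(2n)/2 .$$

A *tile* is a translate of a rhombus $[0,1]\zeta^j+[0,1]\zeta^{j+l}$ with $0<l<n$. Tiles carry no markings. All tilings are edge-to-edge.

A *rhombic substitution* with *multiplier* $\lambda\in\mathbb C$, $|\lambda|>1$, has two ingredients. The first is a simple path γ from 0 to λ, whose steps are powers of ζ and which is invariant under $z\mapsto\lambda-z$. The second is a patch σ(t) for each tile t. We require that:

* σ(t) is a topological disc, whose boundary edges are obtained by replacing each side $[v,v+\zeta^j]$ of t by $\lambda v+\zeta^j\gamma$;
* $\sigma(t+u)=\sigma(t)+\lambda u$ and $\sigma(\zeta t)=\zeta\sigma(t)$;
* $\sigma T=\bigcup_{t\in T}\sigma(t)$ is a tiling whenever T is.

The substitution is *primitive* if, for some k, every $\sigma^k(t)$ contains a translate of every tile. A *symmetric fixed tiling* is a tiling T with $\sigma T=T=\zeta T$, each of whose finite patches occurs in some $\sigma^k(t)$. For primitive σ, such a tiling is a uniformly recurrent substitution tiling with 2n-fold symmetry in the sense of [9].

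A tiling is a *discrete plane* if its lift to $\mathbb R^n$ (see §2) stays within bounded distance of a plane. The *diffraction* of a tiling is that of its vertex set [1].

Choose Galois automorphisms $\tau_1=\mathrm{id},\tau_2,\dots,\tau_d$ of $\mathbb Q(\zeta)$, one from each complex conjugate pair. Write

$$z^*=(\tau_2z,\dots,\tau_dz)\in H=\mathbb C^{d-1},$$

and give H the maximum norm. Call $\lambda\in\mathcal O\setminus\{0\}$ *admissible* if

$$|\lambda^*|<1\quad\text{and}\quad \lambda\equiv 0\ \text{or a power of }\zeta\pmod{2\mathcal O}.$$

For admissible λ, let

$$\mathcal H_\lambda=H\times\mathcal O_\lambda,\qquad \mathcal O_\lambda=\varprojlim\mathcal O/\lambda^k\mathcal O,\qquad z^\star=(z^*,z)\quad(z\in\mathcal O).$$

The points $(z,z^\star)$ form a lattice in $\mathbb C\times\mathcal H_\lambda$, and $\mathcal O^\star$ is dense in $\mathcal H_\lambda$. If λ is a unit, then $\mathcal H_\lambda=H$, and this is the usual cyclotomic cut-and-project scheme.

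A set $X\subset\mathcal O$ is a *regular model set* if there is a compact $W\subset\mathcal H_\lambda$, equal to the closure of its interior and with boundary of Haar measure zero, such that

$$\{z:z^\star\in\operatorname{int}W\}\subset X\subset\{z:z^\star\in W\}.$$

Regular model sets have pure point diffraction, with Bragg peaks in the projection of the dual lattice [1, 15].

### Results

Throughout, the constants in the exponent of $n^{O(d)}$ are absolute.

**Theorem 1.** There is $\lambda_0=n^{O(d)}$ with the following property. Every admissible λ with $|\lambda|\ge\lambda_0$ is the multiplier of a primitive rhombic substitution with a symmetric fixed tiling T such that:

1. The vertex set of T, and the set of positions of each tile type, are regular model sets with internal group $\mathcal H_\lambda$. In particular, T has pure point diffraction.
2. If $\lambda\in2n\mathcal O$, or if n is a power of 2, then T is a discrete plane.

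**Theorem 2.** Suppose a primitive rhombic substitution with multiplier λ has a symmetric fixed tiling with a Bragg peak other than 0. (This holds if the diffraction is pure point.) Then λ is admissible, and $|\lambda|>2^{(d-1)/2}$.

Only finitely many admissible numbers have modulus below $\lambda_0$. The two theorems therefore classify the multipliers up to a finite set.

**Corollary 3.** For every n≥4, each of the following is achieved by a primitive rhombic substitution tiling with 2n-fold symmetry and a real multiplier.

* (a) The tiling is both a discrete plane and a regular model set, and its multiplier is at most $n^{O(d)}$.
* (b) The tiling is a regular model set with Euclidean internal space $\mathbb R^{\varphi(2n)-2}$. Its diffraction is pure point and is carried by a ℤ-module of rank φ(2n).

The least modulus of a multiplier that allows pure point diffraction is $\exp(n^{1+o(1)})$.

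Part (a) strengthens the existence theorems of [7, 8, 9]. The lower bound shows that polynomially large multipliers, such as those of Sub Rosa, cannot work for large n.

We define σ(t) as the dual of a slightly bent multigrid, following de Bruijn's duality [2]. The roses at the corners come from [9], and digital straight lines as edge rules appear in [7, 8]. Deducing pure point spectrum from coincidences is a standard strategy [11, 16]. The new device is a *probe*: a bounded distortion of the multigrid that forces a coincidence between any two tilings, however weakly the conjugates of λ contract.

## 2. Preliminaries

Taking the field norm gives

$$|z|\,|z^*|^{d-1}\ge1\qquad(0\ne z\in\mathcal O).\tag{1}$$

We use three elementary facts about tilings. Every point is within distance 1 of a vertex. Since $\sin(\pi/n)\ge2/n$, the open disc of radius 2/n about a vertex is covered by the tiles at that vertex and contains no other vertex. Each tile contains the disc of radius 1/n about its centre.

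Let $A=\mathbb R[x]/(x^n+1)$ and $R=\mathbb Z[x]/(x^n+1)$. Using the basis $1,x,\dots,x^{n-1}$, identify them with $\mathbb R^n$ and $\mathbb Z^n$, with the maximum norm ‖·‖. Multiplication by x is a signed permutation of the coordinates. With ω ranging over the roots of $x^n+1$, we have

$$a_k=\tfrac1n\sum_\omega a(\omega)\omega^{-k},\qquad\text{so}\qquad \|a\|\le\max_\omega|a(\omega)|\le n\|a\|.$$

Define

$$\operatorname{pr}a=a(\zeta),\qquad |a|_\perp=\max_{\omega\ne\zeta^{\pm1}}|a(\omega)|,\qquad \iota(z)_k=\tfrac2n\operatorname{Re}(z\zeta^{-k}).$$

Then $\operatorname{pr}\iota(z)=z$, $|\iota(z)|_\perp=0$ and $\|a-\iota(\operatorname{pr}a)\|\le|a|_\perp$. For $a\in R$ we also have $|(\operatorname{pr}a)^*|\le|a|_\perp$.

For $z\in\mathcal O$, define $\nu(z)\in A$ by $\nu(z)_k=\operatorname{Tr}(z\zeta^{-k})/n$. It takes the value τz at each primitive root τζ, and the value 0 at the non-primitive roots. Note that $\nu(n\mathcal O)\subset R$.

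A tiling T with vertices in $\mathcal O$ has a *lift* $h:\mathbb C\to A$. This map is continuous and affine on tiles, sends vertices into R, and satisfies $\operatorname{pr}\circ h=\mathrm{id}$. It increases by $x^j$ along each edge $\zeta^j$. It exists because these increments sum to zero around each tile. It is (n/2)-Lipschitz and is unique up to adding an element of $R\cap\ker\operatorname{pr}$.

Put $\delta=n^{-10}$ and $M=2^{23}n$.

**Lemma 4.**

* (a) Every $z\in\mathcal O$ equals $\operatorname{pr}\hat z$ for some $\hat z\in R$ with $|\hat z(\omega)|\le n^2/2$ at all non-primitive roots ω.
* (b) There is a nonzero $\theta\in\mathcal O$ with $|\theta^*|\le n^{-12}$ and $|\theta|\le n^{O(d)}$.
* (c) There is $\rho_0=n^{O(d)}$ such that, for every $z\in\mathbb C$, some $k\in R$ has $|k|_\perp\le\delta$ and $|\operatorname{pr}k-z|\le\rho_0$.
* (d) For every $q\in H$, some $w\in\mathcal O$ has $\frac1{4n}\le|w|\le\frac1n$ and $|w^*-q|\le M$.
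* (e) For every $c\in A$, there are $z_0\in\mathbb C$ and $m\in R$ with $|z_0|\le n/4$ and $\|c+\iota(z_0)-m\|\le\frac12-\frac1{4n}$.

*Proof.* Let [a] denote coordinatewise rounding.

(a) Take any $a\in R$ with $\operatorname{pr}a=z$, and put $\hat z=a-(n-\nu(n))[a/n]$. At non-primitive roots this agrees with $a-n[a/n]$, whose norm is at most n/2.

(b) Let $Q=(4n^{13})^d$. Consider the $Q^{2d}$ distinct numbers $\sum_{k<2d}a_k\zeta^k$ with integers $0\le a_k<Q$. Their images in H lie in $[-nQ,nQ]^{2d-2}$. Cut this cube into $(4n^{13}Q)^{2d-2}<Q^{2d}$ cubes of side $n^{-12}/2$. Two images lie in the same small cube. Let θ be the difference of the corresponding numbers.

(c) Put $k=\nu(n\theta)\,[\iota(z/(n\theta))]$. Then $k=\iota(z)+\nu(n\theta)e$ with $\|e\|\le1/2$. So $\rho_0=n^2|\theta|$ works.

(d) The 2d≤n numbers $(1-\zeta)^{24}\zeta^k$, $0\le k<2d$, give a real basis of $\mathbb C\times H$. Round the coordinates of $(\frac1{2n},q)$ in this basis. Since $|1-\zeta|\le\pi/n\le n^{-1/6}$, the error is at most $n^{-3}/2$ in ℂ. It is at most M in H.

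(e) On the disc $|z|\le n/4$, each coordinate of $c+\iota(z)$ ranges over an interval of length 1. It is within $\frac1{4n}$ of $\mathbb Z+\frac12$ only on strips of total width 1/4. For all n coordinates together, these strips cover area at most $n^2/8$ of the disc. The disc has area $\pi n^2/16$, which is larger. ∎

## 3. Bent multigrids

Let $F:\mathbb C\to A$ satisfy the following conditions.

* (F1) $F-\iota$ is $n^{-2}$-Lipschitz.
* (F2) $\operatorname{pr}F(z)-z$ is bounded.
* (F3) For some $0<\kappa<1/4$, no F(z) has three coordinates within κ of $\mathbb Z+\frac12$.

For $j\ne k$ we have $\max(|\iota(z)_j|,|\iota(z)_k|)\ge2|z|/n^2$. By (F1) and the contraction principle, $(F_j,F_k):\mathbb C\to\mathbb R^2$ is a homeomorphism with the same orientation as $(\iota_j,\iota_k)$. Moreover,

$$F\text{ is 1-Lipschitz, and }(F_j,F_k)^{-1}\text{ is }n^2\text{-Lipschitz.}\tag{2}$$

Call z a *crossing* if two coordinates of F(z) lie in $\mathbb Z+\frac12$. The four integer points nearest to F(z) then span a unit square. Its image under pr is a tile, the *rhombus of z*.

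**Lemma 5.** The rhombi of the crossings form a tiling, and the squares form its lift. If $m\in R$ and $\|F(z)-m\|\le1/2$ for some z, then m is a lifted vertex. Two adjacent such points m, for the same z, span a lifted edge.

*Proof.* Let $\chi:\mathbb R\to\mathbb R$ be the nearest-integer function, made continuous by linear interpolation within κ of each half-integer. Apply χ coordinatewise and put $\Phi=\operatorname{pr}\circ\chi\circ F$. Since Φ(z)−z is bounded, Φ is proper and has degree 1.

For a crossing z with half-integer coordinates j and k, let

$$Q_z=\{z':|F_j(z')-F_j(z)|\le\kappa,\ |F_k(z')-F_k(z)|\le\kappa\}.$$

By (F3), these topological discs are disjoint, and the other coordinates of $\chi\circ F$ are constant on $Q_z$. So Φ maps $Q_z$ homeomorphically onto the rhombus of z. It preserves orientation, because $z\mapsto\iota(z)_j\zeta^j+\iota(z)_k\zeta^k$ is positive definite.

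Outside the discs $Q_z$, at most one coordinate of $\chi\circ F$ is not an integer. That part of the plane is therefore mapped into a countable union of segments. Computing the degree shows that almost every point lies in exactly one rhombus. The rhombi are locally finite, so they cover the plane without overlap.

For $a\in\mathbb Z+\frac12$, the set $\{F_j=a\}$ is a topological line. Along it, every other coordinate runs monotonically through ℝ. The squares of consecutive crossings on this line share a side in direction j. Hence every side of every square is shared with another square. It follows that the tiling is edge-to-edge, and that the lifts agree around each vertex.

For the last two claims, move from z to a first grid line, and then along it to a first crossing. Integer points nearest to F(z) remain nearest during this motion. ∎

Let $t_0=[0,1]+[0,1]\zeta$. The *rose* S is the patch consisting of the 2n tiles $\zeta^jt_0$. It covers the unit disc.

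**Lemma 6.** Suppose $m\in R$ and $\|F(z_1+z)-m-\iota(z)\|\le2\delta$ for all $|z|\le n$. Then the tiling contains $S+\operatorname{pr}m$, and the corresponding crossings lie within n of $z_1$.

*Proof.* Let $z_0=ne^{i\pi/2n}/(4\cos\frac\pi{2n})$. Coordinates 0 and 1 of $\iota(z_0)$ equal 1/2. The others have modulus at most

$$\frac{\cos(3\pi/2n)}{2\cos(\pi/2n)}=\tfrac12-2\sin^2\tfrac\pi{2n}\le\tfrac12-2n^{-2}.$$

By (2), the crossing z with $F_0(z)=m_0+\frac12$ and $F_1(z)=m_1+\frac12$ is within $2\delta n^2$ of $z_1+z_0$. Thus

$$\|F(z)-m-\iota(z_0)\|\le2\delta(1+n^2)<2n^{-2}.$$

The rhombus of z is therefore $t_0+\operatorname{pr}m$. The same argument applies to each $\zeta^jz_0$. ∎

## 4. The substitution

Let λ be admissible. In §§4–6 we repeatedly assume that |λ| is large. Each such condition has the form $|\lambda|\ge n^{O(d)}$, and $\lambda_0$ is the largest of these finitely many bounds.

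Write λ as 2z or $\zeta^j+2z$, and let Λ be $2\hat z$ or $x^j+2\hat z$ accordingly. If $\lambda\in2n\mathcal O$, take $\Lambda=\nu(\lambda)$ instead. In all cases

$$\operatorname{pr}\Lambda=\lambda,\qquad|\Lambda|_\perp\le n^2+1,\qquad\Lambda\text{ has at most one odd coordinate.}\tag{3}$$

If $\lambda\in2n\mathcal O$, or if n is a power of 2, then $|\Lambda|_\perp=|\lambda^*|<1$.

For a tiling T with vertices in $\mathcal O$ and lift h, we shall apply Lemma 5 to

$$F_T=G_T+g_T,\qquad G_T(z)=\Lambda h(z/\lambda)+\psi_T(z/\lambda).$$

Here $g_T$ consists of the probes, and $\psi_T$ is a small perturbation that removes triple points.

### The probes

Put $M_1=3M+3n^4$. Let $y_1,\dots,y_I$ be all the elements $y\in\mathcal O$ with $|y|\le M_1$ and $|y^*|\le M_1$. By (1) they are 1-separated in $\mathbb C\times H$, so $I\le(2M_1+1)^{2d}$. Their lifts from Lemma 4(a) satisfy $\|\hat y_i\|\le M_1$. Set

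$$r=n+4n^2M_1,\qquad L=2n(\rho_0+r+n),\qquad\rho=(I+1)L=n^{O(d)}.$$

The enlarged tile $\lambda t_0$ has angle π/n at 0. By Lemma 4(c), choose $k_i\in R$ with $|k_i|_\perp\le\delta$ such that $z_i=\operatorname{pr}k_i$ is within $\rho_0$ of the point at distance iL along the bisector of this angle. The closed discs $B(z_i,r)$ are disjoint. They lie in the interior of $\lambda t_0$ and in $B(0,\rho)\setminus B(0,n)$.

Let β(z) equal 1 for $|z|\le n$, equal 0 for $|z|\ge r$, and be affine in |z| in between. Define

$$g(z)=\sum_i\beta(z-z_i)\,\hat y_i,\qquad g_T(z)=\sum_{(v,j)}x^jg\big(\zeta^{-j}(z-\lambda v)\big).$$

The second sum runs over the pairs $(v,\ j\bmod 2n)$ with $v+\zeta^jt_0\in T$. We call such a vertex v a *tip* of T.

The summands have disjoint supports. Hence $\|g_T\|\le M_1$, and $g_T$ is $\frac1{4n^2}$-Lipschitz. Its restriction to an enlarged tile λt depends only on t. It vanishes on the boundary of λt, at the centre, and within distance n of the corners.

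### The perturbation

Take parameters $b_0,\dots,b_{n-1}\in A$ of norm less than 1/|λ|. At the point $v+s\zeta^j+s'\zeta^{j+l}$ of a tile, where $0\le s,s'\le1$ and $0<l<n$, put

$$\psi_T=\sin(2\pi s)\,x^j\big(b_0+\sin(\pi s')b_l\big)+\sin(2\pi s')\,x^{j+l}\big(b_0+\sin(\pi s)b_{n-l}\big).$$

Passing to the next corner of the tile replaces $(j,l,s,s')$ by $(j+l,n-l,s',1-s)$. This leaves the formula unchanged, since $x^n=-1$. On a side, the formula reduces to $\sin(2\pi s)x^jb_0$, which depends only on that side. So $\psi_T$ is well defined and continuous. It is 1-Lipschitz, and $\|\psi_T\|\le4/|\lambda|$.

The map $\Lambda h(z/\lambda)-\iota(z)$ takes values in ker pr. By (3), $G_T-\iota$ is therefore $(2n^4/|\lambda|)$-Lipschitz. This gives (F1), and also

$$\|G_T(z+z')-G_T(z)-\iota(z')\|\le\delta\qquad(|z'|\le\rho).\tag{4}$$

Condition (F2) is clear. For each vertex v we have $G_T(\lambda v)=\Lambda h(v)$, and

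$$|G_T(\lambda z)-\Lambda h(v)|_\perp\le2n^4\qquad(|z-v|\le2).\tag{5}$$

**Lemma 7.** For almost every choice of parameters, the following holds for every T. No value of $F_T$ has three half-integer coordinates, and no value on an enlarged edge has two.

*Proof.* Translating a tile by an element of $\mathcal O$ changes the values of $F_T$ by an element of R. So there are only finitely many tiles to consider.

At corners, side midpoints and centres, both the perturbation and the probes vanish. Modulo R, the values of $F_T$ there are

$$0,\qquad \tfrac12\Lambda x^j,\qquad \tfrac12\Lambda(x^j+x^{j+l}).$$

By (3), these have at most 0, 1 and 2 half-integer coordinates respectively.

At every other point, the linear map from the parameters to the value of $\psi_T$ is onto A. On a side, vary $b_0$. In the interior, the numbers $\alpha=\sin2\pi s\,\sin\pi s'$ and $\alpha'=\sin2\pi s'\,\sin\pi s$ are not both zero. If $l\ne n/2$, vary $b_l$ or $b_{n-l}$. If $l=n/2$, use the fact that $\alpha+\alpha'x^{n/2}$ is invertible.

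Let e=1 for a side and e=2 for an interior. Prescribe half-integer values for e+1 coordinates of $F_T(z)$. Locally, these equations express e+1 of the $n^2$ real parameters as Lipschitz functions of z and the remaining parameters. The bad parameters thus lie in countably many Lipschitz images of subsets of $\mathbb R^{n^2-1}$. They form a null set. ∎

Fix such parameters. By compactness, (F3) holds for some κ. Shrink κ so that no two coordinates are simultaneously within κ of $\mathbb Z+\frac12$ on an enlarged edge.

**Define σ(t) to be the set of rhombi of the crossings of $F_T$ in λt.**

This set depends only on t. It commutes with rotation by ζ and with translations by $\mathcal O$, because the formulas do. Extend σ to all tiles by $\sigma(t+u)=\sigma(t)+\lambda u$. By Lemma 5, σT is a tiling.

Put $C=2nM_1$. The map Φ of Lemma 5 moves points by at most C, and each rhombus lies within C of its crossing. Summing a geometric series gives

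$$\sigma^k(t)\text{ lies within }|\lambda|^k/10\text{ of }\lambda^kt.\tag{6}$$

By (5), if m is a lifted vertex of σ(t) and v is a vertex of t, then

$$|m-\Lambda h(v)|_\perp\le C.\tag{7}$$

**Proposition 8.** The map σ is a primitive rhombic substitution. For each vertex v of a tiling T, the tiling σT contains $S+\lambda v$. The union $T_\infty=\bigcup_k\sigma^k(S)$ is a symmetric fixed tiling.

*Proof.* *The edge rule.* On an enlarged edge,

$$F_T(\lambda(v+s\zeta^j))=\Lambda h(v)+x^jf(s),\qquad f(s)=s\Lambda+\sin(2\pi s)b_0 .$$

Each coordinate of f is either strictly monotone or stays within 1/|λ| of 0. Rounding f therefore gives a lattice path $0=m_0,m_1,\dots,\Lambda$ in which $m_i$ has $\ell^1$-norm i. By Lemma 5, its projection γ is a simple edge path. It is centrally symmetric, because $f(1-s)=\Lambda-f(s)$.

Suppose the paths of two different edges at one vertex meet. By Lemma 5, $x^jm_i=x^{j'}m_{i'}$ with $\zeta^j\ne\zeta^{j'}$. Comparing $\ell^1$-norms gives $i=i'$. Then $\operatorname{pr}m_i=0$, so i=0. The paths of opposite sides of t are disjoint, since each lies within C of its enlarged side.

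Thus Φ maps the boundary of λt once around the required Jordan curve. For almost every point, the winding number of this curve equals the number of rhombi of σ(t) containing the point. So σ(t) tiles exactly the enclosed disc.

*Primitivity.* Let o be the centre of λt. Since λt contains $B(o,|\lambda|/n)$,

$$\sigma(t)\text{ covers }B\big(o,|\lambda|/(2n)\big).\tag{8}$$

By (2), every pair of coordinates has a crossing within $n^2$ of o. Hence σ(t) contains a translate of every tile.

*The fixed tiling.* Lemma 6 and (4) give $S+\lambda v\subset\sigma T$. The crossings of this rose lie in the enlargements of the tiles at v. In particular $S\subset\sigma(S)$. By (8), every $\sigma^2(t)$ contains a translate of S. By (6),

$$\sigma^k(S)\text{ covers }B(0,|\lambda|^k/2).\tag{9}$$

So $T_\infty$ is a tiling fixed by σ and by ζ. Each of its finite patches lies in some $\sigma^k(S)$, and hence occurs in every $\sigma^{k+2}(t)$. ∎

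If $|\Lambda|_\perp<1$, iterating (7) shows that $|m|_\perp$ is bounded on the lifted vertices of $T_\infty$. The lift then stays within bounded distance of $\iota(\mathbb C)$. **This proves Theorem 1(2).**

Put $B_0=1+C/(1-|\lambda^*|)$. Let $\mathcal F$ be the set of all tilings whose vertices v lie in $\mathcal O$ and satisfy $|v^*|\le B_0$. By (7), a vertex u of σ(t) satisfies $|u^*|\le|\lambda^*||v^*|+C$ for each vertex v of t. Consequently

$$\sigma\mathcal F\subset\mathcal F,\qquad\text{and}\qquad T_\infty-y\in\mathcal F\ \text{ for all }y\in\mathcal O\text{ with }|y^*|<1.\tag{10}$$

## 5. Forcing coincidences

Put $\eta=3\rho/|\lambda|$. Given a pair of tilings (T,T′), call a tip of T *clear* if no tip of T′ is at distance less than η from it.

**Lemma 9 (steering).** Let $T,T'\in\mathcal F$. Let v be a clear tip, and let v′ be a vertex of T′ with $|v'-v|\le1$. Suppose $w\in\mathcal O$ satisfies

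$$|w|\le1,\qquad|w^*-(\lambda(v'-v))^*|\le3M.$$

Then σT has a tip u with $|u-\lambda v|\le2\rho$ such that u+w is a vertex of σT′.

*Proof.* After translating and rotating, we may assume that v=0, $t_0\in T$ and $h(0)=0$. Let h′ be a lift of T′ and put $c=G_{T'}(0)$. Since v is clear, $F_{T'}=G_{T'}$ on $B(0,\rho)$.

Choose $z_0$ and m for c by Lemma 4(e), and set $y=\operatorname{pr}m-w$. Since $|\operatorname{pr}c|\le1$, we have $|y|\le n+2\le M_1$. By (5),

$$|y^*|\le|m-\Lambda h'(v')|_\perp+3M\le n/2+2n^4+3M\le M_1.$$

So $y=y_i$ for some i.

Recall that $\|k_i-\iota(z_i)\|\le\delta$, and that $g_T=\hat y_i$ on $B(z_i,n)$. By (4),

$$\|F_T(z_i+z)-(k_i+\hat y_i)-\iota(z)\|\le2\delta\qquad(|z|\le n).$$

By Lemma 6, the point $u=z_i+y$ is the centre of a rose in σT, and hence a tip. Again by (4),

$$\|F_{T'}(z_i+z_0)-(k_i+m)\|\le\tfrac12-\tfrac1{4n}+2\delta<\tfrac12 .$$

By Lemma 5, $\operatorname{pr}(k_i+m)=u+w$ is a vertex of σT′. ∎

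**Lemma 10 (finding a clear tip).** Let $T,T'\in\mathcal F$, and suppose $S+v\subset T$. Then either v is a vertex of T′, or the pair $(\sigma^kT,\sigma^kT')$ has a clear tip within $3|\lambda|^k$ of $\lambda^kv$. Here k≥0 is bounded independently of T, T′ and v.

*Proof.* Suppose v is neither clear nor a vertex of T′. The rose contains a thin tile in every direction. So there is a tile $t\in S+v$ with $t+u\in T'$ and $0<|u|<\eta$.

Let k≥1 be least such that $w=\lambda^ku$ has $|w|\ge\eta$. Then $|w|<3\rho$. Since $|u^*|\le2B_0$, inequality (1) bounds k.

Choose $t_1\in\sigma^{k-1}(t)$ and put $P=\sigma(t_1)$. Then $P\subset\sigma^kT$ and $P+w\subset\sigma^kT'$. By (6), P lies within $3|\lambda|^k$ of $\lambda^kv$. Suppose no tip of P is clear.

Start from a tip $p_0$ of P within $n^2+C$ of the centre of $\lambda t_1$. Given $p_i$, choose a tip of $\sigma^kT'$ at distance less than η from it, and write this tip as $p_{i+1}+w$. The step $f_i=p_{i+1}-p_i$ satisfies

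$$|f_i+w|<\eta,\qquad\text{so}\qquad0<|f_i|\le4\rho.$$

Continue for $J=\lfloor8\rho C\rfloor+1$ steps. The total distance travelled is $n^{O(d)}$. The points therefore stay inside the disc (8), so each $p_{i+1}$ is again a tip of P.

By (7), the images in H of any two vertices of P differ by at most 2C. Hence

$$|f_i-f_0|<2\eta,\qquad|(f_i-f_0)^*|\le4C.$$

For large |λ| we have $2\eta(4C)^{d-1}<1$. Then (1) forces $f_i=f_0$ for all i. Inequality (1) also gives $|f_0^*|\ge1/(4\rho)$. Thus

$$|(p_J-p_0)^*|=J|f_0^*|>2C,$$

a contradiction. ∎

Write T[p] for the set of tiles of T that meet the closed disc B(p,10).

**Proposition 11.** There is $k_0\ge1$ with the following property. For all $T,T'\in\mathcal F$ and $p\in\mathbb C$, there is p′ with

$$|p'-\lambda^{k_0}p|\le2|\lambda|^{k_0}\qquad\text{and}\qquad(\sigma^{k_0}T)[p']=(\sigma^{k_0}T')[p'].$$

*Proof.* Take a vertex $v_0$ of T within 1 of p. Apply Lemma 10 to $(\sigma T,\sigma T')$ at $\lambda v_0$. After a bounded number of substitutions, we have either a common vertex or a clear tip v.

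In the second case, choose a vertex v′ of the second tiling within 1 of v. Put $D=|(v'-v)^*|\le2B_0$ and $q=(\lambda(v'-v))^*$. Then $|q|\le D$.

If $|q|\le3M$, Lemma 9 with w=0 gives a common vertex at the next level.

If $|q|>3M$, apply Lemma 4(d) to $(1-2M/|q|)q$. This gives w with

$$\tfrac1{4n}\le|w|\le\tfrac1n,\qquad|w^*-q|\le3M,\qquad|w^*|\le D-M.$$

Lemma 9 gives a tip u of the first tiling and a vertex u+w of the second, at the next level. Vertices are 2/n-separated, so u is at distance at least $\frac1{4n}\ge\eta$ from every vertex of the second tiling. Thus u is clear. We repeat the argument with (u,u+w) in place of (v,v′), and D has decreased by at least M.

We therefore reach a common vertex u at a bounded level l. The distance bounds in Lemmas 9 and 10 give

$$|\lambda^{-l}u-p|\le1+\frac3{|\lambda|}+\sum_{j\ge2}\frac{2\rho}{|\lambda|^j}<2.$$

At level l+1+s, both tilings contain $\sigma^s(S)+\lambda^{s+1}u$. By (9), any $k_0$ exceeding the bound on l by at least 2 works. ∎

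## 6. The model set property

Let N(k,p) be the number of distinct patches $(\sigma^kT)[p]$ as T ranges over $\mathcal F$. Put

$$D_k=\{p\in\mathbb C:N(k,p)>1\}.$$

**Lemma 12.** For any uniformly discrete set $Y\subset\mathbb C$, the upper density of $Y\cap D_k$ tends to 0 as $k\to\infty$.

*Proof.* All tilings in $\mathcal F$ have their vertices in the uniformly discrete set $\{z\in\mathcal O:|z^*|\le B_0\}$. By (10), N(k,p) is therefore bounded by a constant $N_0$, and $D_{k+1}\subset D_k$.

By (6), if l≥1 and $|p'-\lambda^lp|\le3|\lambda|^l$, then T[p] determines $(\sigma^lT)[p']$. In that case

$$N(k+l,p')\le N(k,p).\tag{11}$$

In particular, $D_{k+1}\subset\lambda D_k$.

If $N(k,p)>1$, apply Proposition 11 to two tilings in $\sigma^k\mathcal F$ with different patches at p. This makes (11) strict for $l=k_0$ and some p′ within $2|\lambda|^{k_0}$ of $\lambda^{k_0}p$. Put $K=N_0k_0$. Iterating, we find that every disc of radius $3|\lambda|^K$ contains a point outside $D_K$. By (11), there is then $r_0\ge1$ such that every disc of radius $r_0$ contains a unit disc disjoint from $D_{K+1}$.

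We have $D_k\subset\lambda^iD_{K+1}$ for $0\le i\le k-K-1$. So, for $r_0\le s\le r_0|\lambda|^{k-K-1}$, every disc of radius s contains a disc of radius $s/(r_0|\lambda|)$ that misses $D_k$.

Fix an integer $Q\ge10r_0|\lambda|$. Let J be largest with $Q^J\le r_0|\lambda|^{k-K-1}$. For $1\le j\le J$, whenever a square of side $Q^j$ is cut into $Q^2$ equal squares, at least one of them misses $D_k$. Hence, in any square of side $Q^J$, the proportion of unit squares meeting $D_k$ is at most $(1-Q^{-2})^J$. Since $J\to\infty$ with k, the lemma follows. ∎

*Proof of Theorem 1(1).* We use the density theorem for cut-and-project sets (see [6]). For a suitably normalised Haar measure μ and a relatively compact $U\subset\mathcal H_\lambda$, the set $\{z\in\mathcal O:z^\star\in U\}$ has lower density at least $\mu(\operatorname{int}U)$ and upper density at most $\mu(\overline U)$.

Let X be the vertex set of $T_\infty$, or the set $\{z:t+z\in T_\infty\}$ for a tile t with a vertex at 0. In both cases $T_\infty[z]$ determines whether $z\in X$. Put

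$$W=\overline{X^\star},\qquad W'=\overline{(\mathcal O\setminus X)^\star},\qquad Z=W\cap W'.$$

Then W is compact, $W\cup W'=\mathcal H_\lambda$, and $\partial W\subset Z$. The sets

$$U_k=(\lambda^*)^k\{q\in H:|q|<1\}\times\lambda^k\mathcal O_\lambda$$

form a decreasing basis of symmetric open neighbourhoods of 0.

*The boundary is null.* Suppose $z\in\mathcal O$ and $z^\star\in Z+U_k$. The open set $z^\star+U_k$ meets Z, so it meets both $X^\star$ and $(\mathcal O\setminus X)^\star$. Hence there is $y\in\mathcal O$ with $|y^*|<1$ such that exactly one of z and $z+\lambda^ky$ lies in X.

The tilings $T_\infty=\sigma^kT_\infty$ and $T_\infty-\lambda^ky=\sigma^k(T_\infty-y)$ then differ at z. By (10), $z\in D_k$. We have shown that

$$\{z:z^\star\in Z+U_k\}\subset D_k\cap\{z:z^\star\in Z+U_0\}.$$

The left side has lower density at least μ(Z). The upper density of the right side tends to 0 by Lemma 12. So μ(Z)=0.

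*The interior.* Fix $z\in\mathcal O$ and k. The points y with $S+y\subset T_\infty$ are relatively dense and satisfy $|y^*|\le B_0$. For each of them, $T_\infty$ contains $\sigma^l(S)+\lambda^ly$. Take l large. By (9), all these y satisfy

$$(\lambda^ly)^\star\in U_k\qquad\text{and}\qquad z+\lambda^ly\in X\iff z\in X.$$

If $z\in X$, the density theorem now shows that every neighbourhood of $z^\star$ meets W in positive measure. Every such neighbourhood therefore meets $W\setminus Z=\mathcal H_\lambda\setminus W'$, which is an open subset of W. Hence W is the closure of its interior.

If $z\notin X$, the same argument shows that every neighbourhood of $z^\star$ meets $W'\setminus Z=\mathcal H_\lambda\setminus W$. Hence $z^\star\notin\operatorname{int}W$.

Thus X is a regular model set with window W. ∎

## 7. Proof of Theorem 2

Since γ is a path with steps in $\mathcal O$, we have $\lambda\in\mathcal O$. The half-turn reverses the simple path γ, so λ/2 is a vertex of γ or the midpoint of a step. This gives the congruence modulo 2.

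To prove $|\lambda^*|<1$, we adapt Solomyak's eigenvalue argument [16]. The fixed tiling T is linearly repetitive, by primitivity. Its hull therefore has a unique invariant probability measure [10]. A Bragg peak at $\alpha\ne0$ gives a measurable eigenfunction f on the hull [3], with

$$|f|=1,\qquad f(T'-u)=e^{2\pi i\langle\alpha,u\rangle}f(T').$$

Each $\sigma^k(t)$ lies within a constant times $|\lambda|^k$ of $\lambda^kt$. So we can choose a ζ-invariant central patch P of T such that $\sigma^kP$ covers $B(0,|\lambda|^k)$ for all k. Choose $y\ne0$ with $P+y\subset T$. By symmetry, $P+\zeta^jy\subset T$ for all j.

Fix j. The patch $P\cup(P+\zeta^jy)$ recurs at a relatively dense set of positions u. For each such u, the tilings T and $T-\lambda^k\zeta^jy$ agree on $B(\lambda^ku,|\lambda|^k)$. Hence there is c>0 such that, for every radius s and all large k, the set

$$\{T':T'\text{ and }T'-\lambda^k\zeta^jy\text{ agree on }B(0,s)\}$$

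has measure at least c.

Approximate f within ε in $L^1$ by a function that depends only on the patch in some B(0,s). Integrating over the set above gives

$$c\,\big|e^{2\pi i\langle\alpha,\lambda^k\zeta^jy\rangle}-1\big|\le2\varepsilon$$

for large k. Therefore the nonzero real functionals $\ell_k(z)=\langle\alpha,\lambda^kzy\rangle$ tend to 0 modulo 1 at every $z\in\mathcal O$.

Regard $\mathcal O$ as a lattice in $\mathbb C\times H=\mathbb C^d$, with $\ell_k$ acting through the first coordinate. Write $\ell_k=a_k+e_k$, where the functional $a_k$ is integer-valued on $\mathcal O$ and $e_k\to0$. The functional

$$e_{k+1}-e_k\circ\lambda=a_k\circ\lambda-a_{k+1}$$

is integer-valued on $\mathcal O$ and tends to 0. So it vanishes for all k beyond some $k_1$.

Thus $e_{k_1}\circ\lambda^s\to0$ as $s\to\infty$. It follows that $e_{k_1}$ vanishes on the i-th factor ℂ whenever $|\tau_i\lambda|\ge1$. In particular it vanishes on the first factor, so $a_{k_1}\ne0$.

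Being rational on $\mathcal O$, the functional $a_{k_1}$ has the form $z\mapsto\operatorname{Tr}(\xi z)$ with $0\ne\xi\in\mathbb Q(\zeta)$. It is therefore nonzero on every factor. On the factors i≥2 we have $e_{k_1}=-a_{k_1}\ne0$. Hence $|\tau_i\lambda|<1$ for i≥2, and λ is admissible.

Finally, $b=|\lambda|^2>1$ is an integer of the real subfield, and its other d−1 conjugates lie in (0,1). Taking the norm of b(b−1) gives $1<b^2\,4^{-(d-1)}$. So $|\lambda|>2^{(d-1)/2}$. ∎

## 8. Proof of Corollary 3, and its limits

For (a), take θ from Lemma 4(b). By (1), $|\theta|>1$. Let s≥1 be least with $|\theta|^{2s}\ge\lambda_0$. Then $\lambda=2n|\theta|^{2s}$ is real and admissible, lies in $2n\mathcal O$, and is at most $n^{O(d)}$. Apply Theorem 1.

For (b), Dirichlet's unit theorem gives a unit u with $|u^*|<1$. Let s be a large multiple of the order of $(\mathcal O/2\mathcal O)^\times$. Then $\lambda=|u|^{2s}$ is a real admissible unit, so $\mathcal H_\lambda=H$. Apply Theorem 1 again.

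The last claim follows from (a) and Theorem 2, since $d=n^{1+o(1)}$. ∎

When n is a power of 2, the tiling in (b) is also a discrete plane. For most other n, a unit multiplier cannot give a discrete plane.

**Proposition 13.** Suppose a primitive rhombic substitution has a unit multiplier and a symmetric fixed tiling T that is a discrete plane. Then n is a prime or a power of 2.

*Proof.* By symmetry, 0 is a vertex of T. Normalise $h(0)=0$, so that $h(\zeta z)=xh(z)$. Let Λ be the sum of the lifted steps of γ. Then $h(\lambda v)=\Lambda h(v)$ for all vertices v.

Since T is a discrete plane, h is within bounded distance of a real-linear map $h_0$. This map satisfies $h_0(\zeta z)=xh_0(z)$, which forces $h_0(z)(\omega)=0$ for $\omega\ne\zeta^{\pm1}$. So $|h|_\perp$ is bounded.

Suppose an odd prime p<n divides n, and let $\omega=\zeta^p$. This is a non-primitive root of $x^n+1$ of order greater than 2. Since $\Lambda(\omega)\equiv\lambda^p\pmod{p\mathcal O}$, we have $\Lambda(\omega)\ne0$. Replacing ω by a Galois conjugate, we may assume $|\Lambda(\omega)|\ge1$.

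Take a tile $t=v+t_0$ in T. The tile −t also lies in T and is a translate of t. Their lifts differ by $a=2h(v)+1+x$. All conjugates of $(1+\omega)/2$ have modulus in (0,1), so this number is not an algebraic integer. Hence $a(\omega)\ne0$.

Every finite patch of T occurs in some $\sigma^k(t_0)$. So some $\sigma^k(t_0)$ contains two translates of $t_0$ whose lifts differ by a. Iterating, T contains translates of $t_0$ whose lifts differ by $\sum_{i<s}\pm\Lambda^{ki}a$, for any s and any signs. For suitable signs, the value at ω has modulus at least $\sqrt s\,|a(\omega)|$. This contradicts the boundedness of $|h|_\perp$. ∎

I do not know whether a unit multiplier can give a discrete plane when n is an odd prime. The finitely many admissible multipliers below $\lambda_0$ also remain undecided. The construction gives rotational symmetry only; mirror symmetry and polytopal windows are not claimed.
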